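\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\per}{\mathrm{per}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{A short proof of the generalized road colouring theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MacDonald extended Trahtman's road colouring theorem to strongly connected graphs whose out-degrees vary cyclically. We give a short, self-contained proof of this extension, and hence of the road colouring theorem and its periodic version. The case analysis in Trahtman's main lemma is replaced by a single construction: take disjoint cycles covering as many states as possible, and divert one of them along a longest path that leaves the cycles.
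\end{abstract}

\section{Introduction}

\subsection{Background: road colourings and right-resolvers}

Adler-Goodwyn-Weiss \cite{agw} asked whether the edges of a strongly connected, aperiodic graph of constant out-degree can always be labelled so as to form a synchronizing automaton. Trahtman \cite{tra} proved that they can. Béal-Perrin \cite{bp} and Budzban-Feinsilver \cite{bf} then treated periodic graphs.

When the out-degree is not constant, the role of the labellings is played by right-resolving homomorphisms. In this setting, Ashley-Marcus-Tuncel \cite{amt} asked whether a strongly connected graph $G$ always has a unique minimal synchronizing factor $O(G)$. MacDonald \cite{mac} gave a positive answer for two families of graphs, and Morrison \cite{mor} has since enlarged the second, the almost bunchy graphs. Our subject is the first family, in which the out-degree is constant on each periodic class. MacDonald's theorem for this family \cite[Theorem 4.3]{mac} contains both the aperiodic and the periodic road colouring theorems.

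\subsection{Main ideas and contributions}

The proof in \cite{mac} develops stability and tallest trees for cyclic systems of maps, and quotes its combinatorial core, a lemma of Trahtman, from \cite[Lemma 10.4.6]{bpr}. That lemma is the intricate part of the road colouring theorem. Trahtman fixes a spanning subgraph of out-degree one and tries, in turn, three different ways of changing it near a tallest tree. There are eight cases according to where the new edge begins or ends, and a separate lemma for subgraphs without trees \cite[Lemmas 6 and 7]{tra}. The other accounts known to us \cite{bp,bpr,kv} also proceed by cases through several kinds of modification.

Our main contribution is an argument that needs only one modification. We take disjoint cycles covering as many states as possible and, subject to this, a longest path leaving them, which we call an \emph{ear}. The ear is chosen in the whole graph, before any spanning subgraph is fixed. When a cycle is diverted along the ear, the states left off the cycles form one path, at least as long as the ear. If that path is longer, we obtain a stable pair of states. If the lengths are equal, then the last state of the ear has only one follower. But the discarded path is then an optimal ear in its own right, so the same is true of its last state, and these two states form a stable pair.

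A smaller simplification concerns the varying out-degrees. By choosing a suitable alphabet we handle all the periodic classes with one ordinary automaton, so that cyclic systems of maps are not needed.

The overall strategy is not new. Reduction by the stability relation is due to Culik-Karhumäki-Kari \cite{ckk} and Kari \cite{kari}, and its formulation for right-resolvers to MacDonald \cite{mac}. The two sources of stable pairs in Lemma \ref{lem-stable} are Trahtman's, and our counting argument for the second follows \cite{bp,bpr}. The ideas of maximizing the number of states on cycles, and of comparing a path with the arc it bypasses, are also Trahtman's. An exchange of two parallel paths occurs among the steps of the algorithm in \cite{bp}. What we add is the extremal choice of the ear, which is preserved by this exchange and makes the other modifications unnecessary.

\subsection{Organization of the paper}

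In \S\ref{sec-graphs} we fix terminology, and in \S\ref{sec-stab} we prove two lemmas on stability. In \S\ref{sec-main} we state the theorem and deduce it from a purely graph-theoretic lemma, which is proved in \S\ref{sec-ear}. No result from the literature is used in the proofs.

\section{Graphs and graph homomorphisms}\label{sec-graphs}

\subsection{Basic definitions}

Graphs are finite, nonempty and directed. They may have loops and parallel edges, and every state (vertex) has an outgoing edge. We write $V(G)$ for the set of states of $G$ and $E_x(G)$ for the set of edges leaving $x$. The targets of these edges are the \emph{followers} of $x$. Paths and cycles may repeat states. If $G$ is strongly connected, $\per(G)$ denotes the greatest common divisor of the lengths of its cycles.

\begin{defn}[right-resolvers and synchronizers]
A \emph{right-resolver} is a surjective graph homomorphism $\Phi\colon G\to H$ that maps each $E_x(G)$ bijectively onto $E_{\Phi(x)}(H)$. Its \emph{fibres} are the preimages of the states of $H$. A path $u$ in $H$ starting at $\Phi(x)$ has a unique lift starting at $x$, and we write $x\cdot u$ for the state where the lift ends. We call $\Phi$ a \emph{synchronizer} if any two states $x,y$ in the same fibre are \emph{merged} by some path $u$, meaning that $x\cdot u=y\cdot u$. We write $H\leq_R G$ if there is a right-resolver $G\to H$, and $H\leq_S G$ if there is a synchronizer.
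\end{defn}

\begin{rmk}
The definition of a synchronizer in \cite{mac} asks that $x\cdot u$ and $y\cdot u$ can be merged for every $u$. This is the same condition, since those two states again share a fibre. By merging pairs repeatedly, one can send a whole fibre to a single state.
\end{rmk}

Homomorphisms send paths to paths of the same length. So if $G$ is strongly connected and $H\leq_R G$, then $H$ is strongly connected and $\per(H)$ divides $\per(G)$.

\begin{lemma}\label{lem-trans}
If $H\leq_S K$ and $K\leq_S G$, then $H\leq_S G$.
\end{lemma}

\begin{proof}
Let $\Psi\colon G\to K$ and $\Delta\colon K\to H$ be synchronizers, and let $x,y$ lie in one fibre of the right-resolver $\Delta\circ\Psi$. Some path $u$ in $H$ merges $\Psi(x)$ and $\Psi(y)$. Then $x\cdot u$ and $y\cdot u$ lie in one fibre of $\Psi$, so some path $\gamma$ in $K$ merges them. The path $u\Delta(\gamma)$ merges $x$ and $y$.
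\end{proof}

\subsection{Cycles of bunches}

A \emph{bunch} is a state with only one follower, and a \emph{cycle of bunches} is a strongly connected graph all of whose states are bunches. We label the states of such a graph $M$ by $\Z/p\Z$ so that every edge leaving $i$ goes to $i+1$. Thus $\per(M)=p=|V(M)|$. For $q\geq1$, let $O_{M,q}$ be the cycle of bunches on $\Z/pq\Z$ in which $i$ has the same out-degree as the state $i \bmod p$ of $M$.

\section{Stability and synchronization}\label{sec-stab}

In this section $G$ is strongly connected, $V=V(G)$, and $\Phi\colon G\to H$ is a right-resolver onto a cycle of bunches.

\subsection{Words and the stability quotient}

A \emph{letter} is a tuple $a=(a_i)_{i\in V(H)}$ with $a_i\in E_i(H)$. It acts on all of $V$ by $xa=x\cdot a_{\Phi(x)}$. A \emph{word} is a nonempty finite sequence of letters, applied from left to right. Starting from any state of $H$, a word spells a path in $H$, and it acts on the fibre of that state as the path does. Every path of positive length is spelled by some word. Hence, by strong connectedness, any state of $G$ can be sent to any state of $G$ by a word.

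\begin{defn}[stability]
A word $w$ is \emph{minimal} if $|Vw|$ is as small as possible. We write $x\sim y$ if $xw=yw$ for every minimal word $w$. This equivalence relation is \emph{nontrivial} if it relates two distinct states, which are then called a \emph{stable pair}.
\end{defn}

This is the usual stability relation in a convenient form; compare \cite[\S3.2]{mac}. Note that if $w$ is minimal, then so are $uw$ and $wu$ for every word $u$.

\begin{lemma}\label{lem-quot}
If $\sim$ is nontrivial, then $H\leq_R K\leq_S G$ for some graph $K$ with fewer states than $G$.
\end{lemma}

\begin{proof}
Let $x\sim y$. A word of length $\ell$ sends the fibre of $i$ into the fibre of $i+\ell$, so $\Phi(x)=\Phi(y)$. Also $xa\sim ya$ for every letter $a$, because $aw$ is minimal whenever $w$ is. We may therefore define a graph $K$ whose states are the classes $[x]$, with an edge $([x],e)$ from $[x]$ to $[x\cdot e]$ for each $e\in E_{\Phi(x)}(H)$.

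Sending $g\in E_x(G)$ to $([x],\Phi(g))$, and $([x],e)$ to $e$, gives right-resolvers $G\to K\to H$. The first is a synchronizer: a minimal word merges any two states of $[x]$, and so does the path from $[x]$ in $K$ that lifts the path spelled by this word.
\end{proof}

\subsection{Sufficient conditions for stability}

Given a map $f\colon V\to V$, call $x$ \emph{periodic} if $f^m(x)=x$ for some $m\geq1$, and \emph{transient} otherwise.

\begin{lemma}\label{lem-stable}
The relation $\sim$ is nontrivial if either
\begin{enumerate}[label=(\roman*)]
\item two distinct bunches of $G$ have the same follower, or
\item for some letter $a$ and some $j\geq0$, exactly one state of $Va^j$ is transient for $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), every word merges the two bunches.

In case (ii), let $z=xa^j$ be the transient state. Let $v$ be a positive power of $a$ that fixes all periodic states and sends $z$ to a periodic state, so that $zv\neq z$. Take any minimal word, append a word sending some state of its image to $x$, and then append $a^j$. The result is a minimal word whose image $U$ satisfies $z\in U\se Va^j$. In particular, $v$ fixes each state of $U\sm\{z\}$.

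Let $w$ be any minimal word. The sets $Uw$ and $Uvw$ are images of $V$ under words and are contained in $Vw$, so both equal $Vw$. Since $|U|=|Vw|$, the word $w$ is injective on $U$, and so $zw\notin(U\sm\{z\})w$. On the other hand,
\[
zw\in Uvw=(U\sm\{z\})w\cup\{zvw\}.
\]
Hence $zw=zvw$. This shows that $z\sim zv$.
\end{proof}

\section{The generalized road colouring theorem}\label{sec-main}

\begin{thm}[MacDonald \cite{mac}]\label{thm-main}
Let $G$ be strongly connected, let $M\leq_R G$ be a cycle of bunches, and let $q=\per(G)/\per(M)$. Then $O_{M,q}\leq_S G$.
\end{thm}

Theorem 4.3 of \cite{mac} is the case in which $M$ is the $\leq_R$-minimal factor $M(G)$ of $G$; minimality plays no part here. When $M$ has one state we obtain the periodic road colouring theorem, and when also $q=1$ we obtain Trahtman's theorem.

A \emph{selection} in a graph is a map $f$ assigning to each state one of its followers. The following lemma is proved in \S\ref{sec-ear}.

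\begin{lemma}\label{lem-ear}
Every strongly connected graph, with state set $V$, satisfies at least one of the following:
\begin{enumerate}[label=(\arabic*)]
\item it is a cycle of bunches;
\item two distinct bunches have the same follower;
\item for some selection $f$ and some $j\geq0$, exactly one state of $f^j(V)$ is transient for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $n=\per(G)$ and $H=O_{M,q}$. We first check that $H\leq_R G$. Fix a right-resolver $G\to M$ and a state $x_*$ in the fibre of $0$. All paths from $x_*$ to a state $x$ have the same length $c(x)$ modulo $n$, since one return path completes each of them to a cycle. Every edge increases $c$ by one. Moreover, $x$ lies in the fibre of $c(x)\bmod\per(M)$, so it has the same out-degree as the state $c(x)$ of $H$. Any choice of bijections $E_x(G)\to E_{c(x)}(H)$ therefore gives a right-resolver.

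Among the graphs $K$ with $H\leq_R K\leq_S G$, of which $G$ is one, choose one with the fewest states. It is strongly connected, and $\per(K)=n$ because $\per(H)\mid\per(K)\mid\per(G)$. By Lemmas \ref{lem-trans} and \ref{lem-quot}, every right-resolver $\Phi\colon K\to H$ has trivial stability relation.

Apply Lemma \ref{lem-ear} to $K$. Alternative (2) is excluded by Lemma \ref{lem-stable}(i). Suppose that (3) holds for a selection $f$, and fix $\Phi$ and a letter $a$. The edges leaving any one state of $H$ are parallel, so we may permute the values of $\Phi$ on each $E_x(K)$ and still have a right-resolver. Do this so that an edge from $x$ to $f(x)$ is sent to $a_{\Phi(x)}$, for every $x$. Then $a$ acts as $f$, and Lemma \ref{lem-stable}(ii) gives a contradiction.

Thus $K$ is a cycle of bunches of period $n$. It has the same number of states as $H$, so the right-resolver $K\to H$ is an isomorphism, and $H\leq_S G$.
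\end{proof}

The uniqueness of the minimal synchronizing factor for these graphs follows quickly.

\begin{cor}
In the setting of Theorem \ref{thm-main}, we have $O_{M,q}\leq_S K$ for every $K\leq_S G$. Hence $O(G)$ exists and equals $O_{M,q}$.
\end{cor}

\begin{proof}
Keep the notation $H,n,c$ from the preceding proof. Two states in one fibre of a synchronizer $G\to K$ reach a common state by paths of equal length, so they have the same value of $c$. Thus $c$ descends to $K$, and as before it gives $H\leq_R K$ and $\per(K)=n$. Now apply the theorem to $K$, with $H$ in place of $M$.
\end{proof}

\section{Proof of Lemma \ref{lem-ear}}\label{sec-ear}

\subsection{Cycle systems and ears}

A \emph{cycle system} is a nonempty set $C\se V$ with a permutation $\sigma$ of $C$ that sends each state to one of its followers. In other words, it is a family of disjoint simple cycles. An \emph{ear of length $h\geq0$} is a path through distinct states $x_0,x_1,\dots,x_h$, of which $x_0$ lies in $C$ and the others do not. A cycle system together with an ear is \emph{optimal} if $|C|$ is as large as possible and, among all choices with this value of $|C|$, the length $h$ is as large as possible.

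Every optimal choice has the following property:
\begin{equation}\tag{$*$}
\text{a path that avoids $C$ visits at most $h$ states, counted with repetition.}
\end{equation}
Indeed, no cycle avoids $C$, since otherwise the system could be enlarged. So paths avoiding $C$ do not repeat states, and if $C\neq V$ there is a longest one. Its first state has an incoming edge. This edge must come from $C$, and so it extends the path to an ear. This proves $(*)$.

\subsection{Diverting a cycle along an ear}

\begin{proof}[Proof of Lemma \ref{lem-ear}]
Assume that (3) fails. Take any optimal choice $(C,\sigma)$, $x_0,\dots,x_h$. Write $y_i=\sigma^i(x_0)$, and let $m$ be the length of the $\sigma$-cycle through $x_0$.

Let $r$ be any follower of $x_h$. Then $r\in C$, as otherwise $x_1,\dots,x_h,r$ would violate $(*)$. Define a selection $f$ by
\[
x_0\mapsto x_1\mapsto\cdots\mapsto x_h\mapsto r,
\qquad f=\sigma\ \text{ on } C\sm\{x_0\},
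\]
with arbitrary values elsewhere. The set $W=C\cup\{x_1,\dots,x_h\}$ is mapped into itself by $f$. By $(*)$, every $f$-orbit meets $C$ within $h$ steps, so $f^h(V)\se W$. The transient states in $W$ are
\[
\begin{array}{ll}
y_1,\dots,y_k & \text{if $r=y_{k+1}$ with $0\leq k<m$,}\\[2pt]
y_1,\dots,y_m,x_1,\dots,x_h & \text{if $r$ lies on another cycle of $\sigma$.}
\end{array}
\]
Either way they form a single $f$-path $z_1\mapsto\cdots\mapsto z_k$, possibly empty, with $k=m+h$ in the second line. The other $|C|+h-k$ states of $W$ form a cycle system under $f$. The maximality of $|C|$ therefore gives $k\geq h$.

Suppose that $k>h$. Then $f^h(z_1)=z_{h+1}$ is transient, so the largest $j$ for which $f^j(V)$ contains a transient state satisfies $j\geq h$. Any transient state of $f^j(V)$ lies in $W$ and has a periodic image, so it equals $z_k$. This is (3), contrary to assumption.

Hence $k=h$. This rules out the second line of the display and forces $r=y_{h+1}$. Since $r$ was an arbitrary follower of $x_h$, we have shown that
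\begin{equation}\tag{$**$}
\text{in every optimal choice, the last state of the ear is a bunch.}
\end{equation}

If $h=0$, then $C=V$ by $(*)$, and each state by itself is an optimal ear. So every state is a bunch, which is (1).

If $h\geq1$, then the cycle system formed by the periodic states of $f$ in $W$ is obtained from $C$ by exchanging $y_1,\dots,y_h$ for $x_1,\dots,x_h$. It has the same size as $C$, and $x_0,y_1,\dots,y_h$ is an ear of length $h$ for it. This choice is again optimal, so $y_h$ is a bunch by $(**)$. The bunches $x_h\notin C$ and $y_h\in C$ are distinct, and both have the follower $y_{h+1}$. This is (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{agw} R.~L. Adler, L.~W. Goodwyn and B. Weiss, Equivalence of topological Markov shifts, \emph{Israel J. Math.} 27 (1977), 49--63.

\bibitem{amt} J. Ashley, B. Marcus and S. Tuncel, The classification of one-sided Markov chains, \emph{Ergodic Theory Dynam. Systems} 17 (1997), 269--295.

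\bibitem{bp} M.-P. Béal and D. Perrin, A quadratic algorithm for road coloring, \emph{Discrete Appl. Math.} 169 (2014), 15--29; arXiv:0803.0726.

\bibitem{bpr} J. Berstel, D. Perrin and C. Reutenauer, \emph{Codes and Automata}, Cambridge University Press, 2010.

\bibitem{bf} G. Budzban and P. Feinsilver, The generalized road coloring problem and periodic digraphs, \emph{Appl. Algebra Engrg. Comm. Comput.} 22 (2011), 21--35; arXiv:0903.0192.

\bibitem{ckk} K. Culik II, J. Karhumäki and J. Kari, A note on synchronized automata and road coloring problem, \emph{Internat. J. Found. Comput. Sci.} 13 (2002), 459--471.

\bibitem{kari} J. Kari, Synchronizing finite automata on Eulerian digraphs, \emph{Theoret. Comput. Sci.} 295 (2003), 223--232.

\bibitem{kv} J. Kari and M.~V. Volkov, \v{C}ern\'y's conjecture and the road colouring problem, in \emph{Handbook of Automata Theory}, Vol.~I, EMS Press, 2021, 525--565.

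\bibitem{mac} S. MacDonald, The road problem and homomorphisms of directed graphs, arXiv:2201.12942.

\bibitem{mor} T. Morrison, A note on conjectures generalizing the road colouring theorem, arXiv:2209.06304.

\bibitem{tra} A.~N. Trahtman, The road coloring problem, \emph{Israel J. Math.} 172 (2009), 51--60. Lemma numbers refer to arXiv:0709.0099.

\end{thebibliography}

\end{document}
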